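\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Th}{\operatorname{Th}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\U}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Quantifier elimination and model completeness for o-minimal structures expanded by arbitrary cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be an o-minimal expansion of an ordered group, with its elements named, and let $\CC$ be any set of cuts in $R$. We show that $\Th(R,\CC)$ has definable Skolem functions if and only if it is universal and eliminates quantifiers, if and only if every member of $\CC$ has the property $\ast$ of Ealy and Ma\v{r}\'ikov\'a. We then remove the hypothesis $\ast$ for a class of theories including those of $\mathbb{R}_{\exp}$, $\mathbb{R}_{\mathrm{an},\exp}$ and the Pfaffian closure of $\mathbb{R}_{\mathrm{an}}$: whatever the cuts, $\Th(R,\CC)$ becomes model complete once an explicit sequence of definable cuts is named for each of them. For a single cut we determine exactly how much of this sequence is needed. For some convex valuation rings no finite part is enough.
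\end{abstract}

\section{Introduction}

In what follows $R$ is an o-minimal expansion of an ordered group and $\CC$ is a set of cuts in $R$, each named by a unary predicate. Unless we say otherwise, the elements of $R$ are named as well. The theory of $(R,\CC)$ is weakly o-minimal by Baisalov, Poizat \cite{bp}, and we ask in which languages it is model complete or eliminates quantifiers. For a single valuational cut, Ealy and Ma\v{r}\'ikov\'a \cite[Theorem 4.12]{em} obtained quantifier elimination, a universal axiomatization and definable Skolem functions from a hypothesis on Morley sequences which they call property $\ast$ (Definition \ref{star}). They also showed that $\ast$ can fail, even for a convex subring of a model of $\Th(\mathbb{R}_{\exp})$.

Our main result, Theorem \ref{main}, has no hypothesis on the cuts. It applies when $\Th(R)$ has \emph{finite Rosenlicht rank} (Definition \ref{frr}). The polynomially bounded expansions of the real field, $\mathbb{R}_{\exp}$, $\mathbb{R}_{\mathrm{an},\exp}$ and the Pfaffian closure of $\mathbb{R}_{\mathrm{an}}$ all have such theories (see the Appendix). To each valuational cut $C$ we attach a cut $\partial C$ definable from it; in the exponential case
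\[\partial C=\{x: C+\exp x=C\}.\]
We prove that $\Th(R,\CC)$ is model complete whenever $\CC$ is closed under $\partial$, and we describe its definable sets. The language cannot be shortened: $\Th(R,C,\partial C,\dots,\partial^kC)$ is model complete exactly when $\partial^kC$ has $\ast$. In particular, for these theories $\Th(R,C)$ eliminates quantifiers exactly when $C$ is nonvaluational or has $\ast$. In the exponential case the least such $k$ can be any natural number, and it need not exist (Example \ref{deep}).

Our second result, Theorem \ref{qe}, holds for every $R$. It extends the theorem of Ealy and Ma\v{r}\'ikov\'a from one cut to any set of cuts, gives explicit axioms, and shows that $\ast$ is necessary already for the existence of definable Skolem functions. The partial converse in \cite{em} assumes both quantifier elimination and a universal axiomatization. Laskowski and Shaw \cite{ls} asserted that every valuational cut yields Skolem functions, and a gap in their proof is reported in \cite{em}; by Theorem \ref{qe} the assertion holds for the cuts with $\ast$ and for no others.

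Besides \cite{em}, the closest earlier work is that of Tressl \cite{t1,t2,t3}, who proved model completeness for polynomially bounded fields expanded by a cut together with certain sets definable from it, and expanded by all convex sets. So the model completeness in Theorem \ref{main} is new chiefly for exponential fields. We take from Tressl the use of invariance groups, of ball and symmetric cuts, and of box types. The axioms and the embedding test in Section 3 are modelled on van den Dries, Lewenberg \cite{dl}. The differential arguments of Section 5 adapt Rosenlicht's work on Hardy fields \cite{r1,r2} to germs at a cut, and are related to work of Freni \cite{f}. We do not use the theorems of \cite{em}. Section 4 reduces model completeness over an arbitrary $R$ to the existence of what we call resolutions; we do not know whether these exist in every o-minimal structure.

\bigskip\noindent
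We now fix notation. The language $\mathcal{L}_0$ of $R$ has a constant for a positive element and a symbol for each $\emptyset$-definable function, so the $\mathcal{L}_0$-theory $T_0$ of $R$ is universal and eliminates quantifiers. We work in a monster model $\U$ of $T_0$, and $R,M,N,B$ denote small submodels. The model generated by $M$ and $a$ is $M\gen{a}$. Types, rank (that is, $\dcl$-dimension) and the words \emph{$M$-definable} refer to $\mathcal{L}_0$.

A \emph{cut} of $M$ is a nonempty, proper, downward closed $C\subseteq M$ with no supremum in $M$. The set $[C]=\{x\in\U: C<x<M\setminus C\}$ is the locus of a complete type over $M$, which we also call a cut. A model $N\supseteq M$ \emph{realizes} $C$ if it meets $[C]$, and \emph{omits} $C$ otherwise. The lower and upper \emph{ends} of $C$ are the $M$-invariant global types
\begin{align*}
C^-&:\quad C<x<\{r\in\U:r>C\},\\
C^+&:\quad \{r\in\U:r<M\setminus C\}<x<M\setminus C.
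\end{align*}
A formula over $\U$ belongs to $C^-$ if and only if it holds of all sufficiently large $x\in C$. We write $Q_C^-x$ for this quantifier, and $Q^+_Cx$ for ``for all sufficiently small $x\in M\setminus C$''. If $N$ omits $C$, then $C$ extends uniquely to $N$. The extension has the same locus and the same ends, and we keep the name $C$ for it.

For ends $p,q$ we write $p\sim_N q$ if an $N$-definable function sends $p$ to $q$, and $p\sim q$ if this holds for some $N$. By the monotonicity theorem these are equivalence relations, and the function is decreasing exactly when one of $p,q$ is a lower end and the other an upper end. If $t\in[C]$, then each $f(t)\in M\gen{t}\setminus M$ realizes a cut $E$ of $M$; here $f$ is a monotone bijection $[C]\to[E]$ and sends the ends of $C$ to those of $E$. Such cuts $C$ and $E$ are called \emph{equivalent}.

Two observations on monotonicity will be needed. The first is also in \cite{em}.

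\begin{fact}\label{incr}
If $a\notin M$, $f$ is $M$-definable and $f(a)\equiv_M a$, then $f$ is increasing on the locus of $\tp(a/M)$.
\end{fact}
\begin{proof}
The function is strictly monotone there. If $f(a)>a$, then $f(f(a))>f(a)$, and similarly if $f(a)<a$. If $f(a)=a$, then $f$ is the identity on the locus.
\end{proof}

Suppose $(x,y,z)$ has rank $2$ over $B$, and so does each pair of its entries. We write $x\mapsto y$ for the germ at $x$ of a $B\gen{z}$-definable function taking $x$ to $y$, and likewise for the other pairs.

\begin{fact}\label{signs}
An odd number of the germs $x\mapsto y$, $y\mapsto z$, $z\mapsto x$ are decreasing.
\end{fact}
\begin{proof}
Write $z=g(x,y)$ with $g$ $B$-definable. On an open box around $(x,y)$, $g$ is strictly monotone in each variable, in fixed directions. The level curve through $(x,y)$ is decreasing exactly when the two directions agree.
\end{proof}

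\section{Symmetry and triviality of Morley sequences in a cut}

In this section $C$ is a cut of $M$. A \emph{Morley sequence} in an end $p$ of $C$ is a sequence $(t_i)$ with $t_i\models p|M\gen{t_j:j<i}$.

\begin{definition}[{\cite[Definition 2.3]{em}}]\label{star}
The cut $C$ has \emph{property $\ast$} if the reverse of every finite Morley sequence in $C^-$ is a Morley sequence in $C^+$.
\end{definition}

\begin{remark}\label{elementary}
Property $\ast$ depends only on the parameter-free theory of $(M,C)$, since it says that for each $\mathcal{L}_0$-formula $\varphi(y,x_1,\dots,x_n)$,
\[(M,C)\models\forall y\,\bigl(Q^-_Cx_n\cdots Q^-_Cx_1\,\varphi\leftrightarrow Q^+_Cx_1\cdots Q^+_Cx_n\,\varphi\bigr).\]
\end{remark}

The \emph{invariance group} of $C$ is the convex subgroup $G(C)=\{g\in M:C+g=C\}$, and $C$ is \emph{valuational} if $G(C)\ne0$. In that case the downward closure $\hat C$ of $G(C)$ is a cut, and the restrictions of $C^{\pm}$ to any $N\supseteq M$ are cuts. We call $C$ a \emph{ball cut} if it is valuational and $|t-a|\in[\hat C]$ for some $a\in M$ and $t\in[C]$. All other cuts are called \emph{symmetric}.

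\begin{lemma}\label{symm}
Let $C$ be symmetric, $t\in[C]$ and $G=G(C)$. Then
\[[C]=\{t+w:|w|<M^{>G}\},\]
and $2t-x$ sends $C^-$ to $C^+$. If $C$ is valuational, then $|x-t|$ sends both ends of $C$ to $\hat C^+$.
\end{lemma}
\begin{proof}
It is enough to see that each of $t-C$ and $(M\setminus C)-t$ is mutually coinitial with $M^{>G}$. Given $r\in M^{>G}$, take $c\in C$ with $c+r\notin C$; then $t-c$ and $c+r-t$ are less than $r$. Given $a\in M$, we have $|t-a|>G$. If $|t-a|<M^{>G}$, then either $C$ is a ball cut, or $G=0$ and $a=\sup C$. Both are excluded.
\end{proof}

Let $H(C)$ be the group of permutations of $[C]$ induced by $M$-definable functions. Its members are increasing by Fact \ref{incr}, and $[C]\cap M\gen{a}=H(C)a$ for $a\in[C]$. For $a,b\in[C]$ write $a\ll_C b$, or just $a\ll b$, if $H(C)a<b$. This is equivalent both to $b\models C^+|M\gen{a}$ and to $a\models C^-|M\gen{b}$. Call a tuple $u_1\ll\dots\ll u_k$ \emph{sparse}. Morley sequences in $C^+$ and reversed Morley sequences in $C^-$ are sparse.

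Condition (3) below is triviality of the cut in the sense of Moconja and Tanovi\'c \cite{mt1,mt2}, who show that it passes to nonforking extensions and that it holds for definable $1$-types over o-minimal models. What we need is that it follows from $\ast$.

\begin{proposition}\label{trivial}
The following are equivalent.
\begin{enumerate}
\item $C$ has $\ast$.
\item $C^-\not\sim C^+$.
\item For each $k$, all sparse $k$-tuples have the same type over $M$.
\end{enumerate}
\end{proposition}
\begin{proof}
$3\Rightarrow1$ is immediate.

$1\Rightarrow2$. Call a finite subset of $[C]$ \emph{Morley} if its increasing enumeration is a Morley sequence in $C^+$. By $\ast$, this is the same as its decreasing enumeration being one in $C^-$. So a Morley set $X$ stays Morley when we add a realization of either end over $M\gen{X}$.

Suppose an $N$-definable $f$ sends $C^-$ to $C^+$, with $N\supseteq M$. Choose $x_i,y_i$ for $i\in\mathbb{N}$ realizing $C^-,C^+$ respectively, each over $N$ and all elements chosen earlier. Choose $x_i$ before $y_i$ when $i$ is even, and after it when $i$ is odd. Then $\dots<x_1<x_0<y_0<y_1<\cdots$ and all finite subsets are Morley, so the sequence of pairs $(x_i,y_i)$ is indiscernible. But $f(x_i)<y_i$ holds exactly for even $i$. This is impossible, as o-minimal theories are NIP.

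$2\Rightarrow3$. By Lemma \ref{symm}, $C$ is valuational. For $u\in[C]$ let $\lambda(u)$ be the lower end of the cut $C^+|M\gen{u}$, that is, the global type immediately above $H(C)u$. Statement (3) is clear for $k\le2$. Assume it for some $k\geq2$; in particular sparse $k$-tuples have rank $k$. To obtain it for $k+1$ it suffices to show that there is no sparse tuple $(u_1,\dots,u_k,z)$ with $z\in M\gen{u_1,\dots,u_k}$, since then every $v\gg u_k$ realizes $C^+|M\gen{u_1,\dots,u_k}$.

Suppose there is one, and put $x=u_1$, $y=u_2$, $B=M\gen{u_3,\dots,u_k}$. Any two of $x,y,z$ form a sparse $k$-tuple with $u_3,\dots,u_k$, so Fact \ref{signs} applies. Both $x$ and $y$ realize $C^-|B\gen{z}$, so $x\mapsto y$ is increasing. Over $B\gen{y}$, $x$ realizes $C^-$ and $z$ realizes $C^+$, so $x\mapsto z$ is increasing by (2). Hence $z\mapsto y$ is decreasing.

The lower end of $\tp(z/B\gen{y})$ is $\lambda(u_k)$, because an element $b\gg u_k$ of $B\gen{y}$ would give a sparse $k$-tuple $(u_2,\dots,u_k,b)$ of rank $k-1$. Thus $x\mapsto z$ shows that $C^-\sim\lambda(u_k)$. Likewise the lower end of $\tp(y/B\gen{x})$ is $\lambda(x)$, because an element $b$ of $B\gen{x}$ with $x\ll b<y$ would give a sparse $k$-tuple $(x,b,u_3,\dots,u_k)$ of rank $k-1$. Since $z\models C^+|B\gen{x}$, the decreasing map $z\mapsto y$ shows that $C^+\sim\lambda(x)$. An automorphism over $M$ taking $x$ to $u_k$ now gives $C^+\sim\lambda(u_k)\sim C^-$, contrary to (2).
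\end{proof}

By (2), property $\ast$ passes to equivalent cuts and to models omitting $C$. It fails for symmetric cuts, and it holds if the cofinality of $C$ differs from the coinitiality of $M\setminus C$. By (3), sparse tuples in a cut with $\ast$ have full rank.

A family $t=(t_i)$ is \emph{free} over $M$ if each $t_i$ realizes a cut of $M$ that is omitted in $M\gen{t_j:j\neq i}$. Parts (1)--(3) of the next lemma are standard; compare \cite{t3}.

\begin{lemma}\label{free}
Let $t$ be free over $M$.
\begin{enumerate}
\item $\tp(t/M)$ is implied by the cuts of the $t_i$.
\item If $s$ realizes a cut of $M$ omitted in $M\gen{t}$, then $(t,s)$ is free.
\item Every element of $M\gen{t}\setminus M$ realizes a cut of $M$.
\item A cut $E$ of $M$ which has $\ast$ and is realized in $M\gen{t}$ is equivalent to the cut of some $t_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $t$ is finite. Put $M_i=M\gen{t_j:j\ne i}$. The cut of $t_i$ implies $\tp(t_i/M_i)$, and (1) follows by induction. If $t_i'\in M_i\gen{s}$ realized this cut, then $s\in M_i\gen{t_i'}$ by exchange, and this model is isomorphic to $M\gen{t}$ over $M$. This proves (2). For (3), a nonalgebraic $1$-type over $M$ which is not a cut is inductively omitted in $M_1$. Its unique extension to $M_1$ is then not a cut, so it is omitted in $M_1\gen{t_1}$.

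For (4), assume that no proper subfamily of $t$ generates a realization of $E$, and that $t$ has at least two entries. Let $B=M\gen{t_j:j>2}$ and $z\in[E]\cap M\gen{t}$. The cuts of $z,t_1,t_2$ are omitted in $B$ and pairwise inequivalent over $B$. So each of $z\mapsto t_1$, $t_1\mapsto t_2$, $t_2\mapsto z$ is defined over a model omitting the two cuts concerned, and sends the ends of the one to the ends of the other. By Fact \ref{signs} their composite sends $E^-$ to $E^+$, a contradiction.
\end{proof}

\section{Elementary extensions and quantifier elimination}

Let $C$ be a cut of $M$ and $N\supseteq M$. A downward closed $C'\subseteq N$ with $C'\cap M=C$ is an \emph{admissible extension} of $C$ if $C'\cap[C]$ is closed under $H(C)$. Equivalently, $a\ll_Cb$ for all $a\in C'\cap[C]$ and $b\in (N\setminus C')\cap[C]$. Elementary extensions of $(M,C)$ are admissible: each member of $H(C)$ is increasing on an interval around the cut, and so preserves $C$ on that interval.

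\begin{proposition}\label{ext}
Let $C$ have $\ast$, and let $C'$ be an admissible extension of $C$ to $N$.
\begin{enumerate}
\item $C'$ is a cut with $\ast$.
\item The relations $\ll_C$ and $\ll_{C'}$ agree on $[C']$.
\item If $E$ is a cut of $M$ with $\ast$, not equivalent to $C$, and $E'$ is an admissible extension of $E$ to $N$, then $E'$ is not equivalent to $C'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $C'$ is invariant under $G(C)\neq0$, it is a cut. Since $H(C)$ preserves $[C']$, the relation $\ll_{C'}$ implies $\ll_C$. So by Proposition \ref{trivial}, (1) and (2) together are equivalent to:
\begin{quote}
$(\dagger)$ for each $k$, all $\ll_C$-increasing $k$-tuples from $[C']$ have the same type over $N$.
\end{quote}
A failure of $(\dagger)$ or of (3) involves finitely many parameters, so we may assume $N$ is finitely generated over $M$. If (2) holds for an intermediate model $N_0$, then $C'$ is an admissible extension of $C'\cap N_0$. By induction we may therefore assume $N=M\gen{u}$ with $u\notin M$.

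If $N$ realizes $C$, take $u\in[C]$. The orbit $H(C)u$ lies inside $C'$ or outside it, so $[C']$ is $\{x:u\ll_Cx\}$ or $\{x:x\ll_Cu\}$. Then $(\dagger)$ follows by adding $u$ to the tuples. If $N$ omits $C$, then (1) is clear. Should (2) fail, there are $a\in[C']$ and $h\in H(C')$ with $a\ll_Ch(a)$. As $h^{-1}(a)\equiv_Na$, also $h^{-1}(a)\ll_Ca$. This gives a sparse triple in $M\gen{u,a}$, which has rank $2$, a contradiction.

Now suppose (3) fails. The model $N$ realizes at most one of $C,E$; say it omits $E$. For $t\in[C']$ there is $e\in[E]\cap M\gen{u,t}$.

Assume first that $N$ omits $C$ too. The pair $(t,e)$ is free and $u\in M\gen{t,e}$, so $u$ realizes a cut of $M$ by Lemma \ref{free}(3). This cut is equivalent to neither $C$ nor $E$. So $(t,u)$ is free, and Lemma \ref{free}(4) is contradicted.

Otherwise we may take $u\in[C]$. Then $u,t$ form a sparse pair in some order, so every sparse pair generates a realization of $E$. Take $u_1\ll u\ll u_2$. Over $N$ the cuts of $u_1$ and $u_2$ are both equivalent to $E$, hence to each other. So $M\gen{u_1,u}$ contains an element $\gg u$, and again we have a sparse triple of rank $2$.
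\end{proof}

For the converse part of the theorem we use two known results. If $N\supseteq R$, an \emph{$N$-trace} is a set $X\cap R^n$ with $X\subseteq \U^n$ definable over $N$.

\begin{fact}\label{honest}
Every set definable in $(R,\CC)$ is an $N$-trace for some $N$ \textup{(\cite{bp,sh})}. If $X$ is an $N$-trace, then there are $(R',X')\succeq(R,X)$ and an $R'$-definable set $Y\subseteq (R')^n$ with $X\subseteq Y\subseteq X'$ \textup{(}honest definitions, \textup{\cite{cs})}.
\end{fact}

\begin{lemma}\label{functions}
The graph of a function $f\colon R^n\to R$ definable in $(R,\CC)$ is covered by the graphs of finitely many $R$-definable functions.
\end{lemma}
\begin{proof}
Apply Fact \ref{honest} to the graph. Then $Y$ is the graph of a partial function extending $f$. So $f(a)=g(a,d)$ for all $a\in R^n$, where $g$ is $R$-definable and $d$ is $\dcl$-independent over $R$. If $f(a)=b$, then the $R$-definable set $\{z:g(a,z)=b\}$ contains $d$, and so has interior. The pairs $(a,b)$ for which this set has interior form an $R$-definable set with finite fibers over $R^n$, and the lemma follows by uniform finiteness.
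\end{proof}

Let $\Sigma(R,\CC)$ be the universal theory consisting of $T_0$, the quantifier-free diagram of $(R,\CC)$, and the following axioms.
\begin{enumerate}
\item[(i)] Each predicate from $\CC$ is downward closed.
\item[(ii)] Let $C,E\in\CC$, possibly equal. Let $f$ be $R$-definable, and continuous and strictly monotone on an $R$-definable interval $J\supseteq[C]$, with $f([C])=[E]$. If $f$ is increasing, the axiom is $\forall x\in J\,(C(x)\leftrightarrow E(f(x)))$. If $f$ is decreasing, it is $\forall x\in J\,(C(x)\leftrightarrow\neg E(f(x)))$.
\end{enumerate}

\begin{theorem}\label{qe}
For any set $\CC$ of cuts of $R$, the following are equivalent.
\begin{enumerate}
\item Every member of $\CC$ has $\ast$.
\item $\Th(R,\CC)$ is universally axiomatizable and eliminates quantifiers.
\item $\Th(R,\CC)$ has definable Skolem functions.
\end{enumerate}
When these hold, $\Sigma(R,\CC)$ axiomatizes $\Th(R,\CC)$.
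\end{theorem}
\begin{proof}
$1\Rightarrow2$. The structure $(R,\CC)$ is a model of $\Sigma=\Sigma(R,\CC)$ and embeds in every model of $\Sigma$. So it suffices to show that $\Sigma$ eliminates quantifiers. By (i) and (ii), equivalent cuts are quantifier-free definable from one another, and we may assume that the members of $\CC$ are pairwise inequivalent.

Let $A$ be a common substructure of $M_1,M_2\models\Sigma$, with $M_2$ being $|M_1|^+$-saturated, and let $u\in M_1\setminus A$. We must embed $A\gen{u}$ in $M_2$ over $A$. By (ii) and Proposition \ref{ext}, the sets $C(A)$, for $C\in\CC$, are pairwise inequivalent cuts of $A$, and $C(M_1)$ and $C(M_2)$ are admissible extensions of $C(A)$.

If $A\gen{u}$ omits all these cuts, send $u$ to any realization of $\tp(u/A)$ in $M_2$. Otherwise it realizes exactly one of them, $C(A)$, and we may assume that $u$ does. By saturation there is $u'\in M_2$ realizing $C(A)$ with $C(u')\leftrightarrow C(u)$. By admissibility, all realizations of $C(A)$ in $A\gen{u}$ lie on the same side of $C$ as $u$, and likewise for $u'$. So sending $u$ to $u'$ gives the embedding.

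$2\Rightarrow3$. Substructures of models are elementary, so by compactness Skolem functions are given piecewise by terms.

$3\Rightarrow1$. By Lemma \ref{functions}, a substructure of a model of $\Th(R,\CC)$ is closed under the Skolem functions, and hence is elementary. Fix $C\in\CC$ and build a continuous elementary chain $(M_\alpha)_{\alpha\le|R|^+}$ starting at $(R,\CC)$ as follows. In an elementary extension of $M_\alpha$ choose $u>C(M_\alpha)$ satisfying $C$, and put $M_{\alpha+1}=M_\alpha\gen{u}$. By admissibility, all realizations of the cut $C(M_\alpha)$ in $M_{\alpha+1}$ satisfy $C$. So $R\setminus C$ stays coinitial in the complement of $C$ along the chain, while at the top $C$ has cofinality $|R|^+$. There $C$ has $\ast$, and Remark \ref{elementary} finishes the proof.
\end{proof}

\begin{remark}
By Remark \ref{elementary}, it is enough to name the elements of any elementary substructure of $(R,\CC)$. The constants of \cite{em} also suffice. Indeed, suppose $C$ has $\ast$ and $R_0\preceq R$ contains a cofinal subset of $C$ and a coinitial subset of $R\setminus C$. Then $C\cap R_0$ has the same ends as $C$, so it has $\ast$, and $(R,C)\models\Sigma(R_0,C\cap R_0)$.
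\end{remark}

\begin{example}
In the lexicographically ordered group $\mathbb{Q}\times\mathbb{Q}$, the cut $\{(a,b):a<\pi\}$ is valuational and symmetric. So the expansion by this cut does not have definable Skolem functions, even with parameters.
\end{example}

The next section uses the following uniform bound.

\begin{lemma}\label{bounded}
Let $C$ be a cut of $M$ with $\ast$, let $t\in[C]$, and let $F$ be an $M$-definable function of $n+1$ variables. There is $h\in H(C)$ such that $h^{-1}(t)\le F(a,t)\le h(t)$ for all $a\in M^n$ with $F(a,t)\in[C]$.
\end{lemma}
\begin{proof}
The condition $F(a,t)\in[C]$ is expressed in $(M,C)$ by
\[\forall c\in C\ \forall d\notin C\ Q^-_Cx\ \bigl(c<F(a,x)<d\bigr),\]
and for fixed $h$ the two inequalities are expressed with $Q_C^-$ as well. If no $h$ works, compactness gives $(N,C')\succeq(M,C)$ and $a\in N^n$ such that, for $t'\in[C']$, the element $b=F(a,t')$ lies in $[C']$ and $t'\ll_Cb$ or $b\ll_Ct'$. Since $b\in N\gen{t'}$, this contradicts Proposition \ref{ext}(2).
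\end{proof}

\section{Traces and model completeness}

We turn to cuts without $\ast$, still over an arbitrary $R$.

\begin{definition}
For cuts $C,E$ of $R$, write $C\rhd E$ if either $C$ and $E$ are equivalent, or $E$ has an end $p$ with $C^-\sim_{R\gen{t}}p\sim_{R\gen{t}}C^+$ for some (equivalently, every) $t\in[C]$. A \emph{resolution} of $C$ is a sequence $C=C_0\rhd C_1\rhd\cdots$ such that either some $C_n$ has $\ast$, or no finitely generated extension of $R$ realizes all the $C_n$.
\end{definition}

If $C\rhd E$ and $N$ realizes $C$, then each end of $C$ is $\sim_N$-equivalent to an end of $E$. If $C\rhd E$ and $C$ has $\ast$, then $E$ is equivalent to $C$ by Proposition \ref{trivial}.

Given $\CC$, choose a maximal free family $t$ of realizations of members of $\CC$, and put $R_{\CC}=R\gen{t}$. By Lemma \ref{free}(2), $R_\CC$ realizes every member of $\CC$.

\begin{theorem}\label{traces}
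Suppose each valuational member of $\CC$ has a resolution with all terms in $\CC$. Then the sets definable in $(R,\CC)$ are exactly the $R_\CC$-traces, and $\Th(R,\CC)$ is model complete.
\end{theorem}
\begin{proof}
Put $N=R_\CC=R\gen{t}$, and let $D_i\in\CC$ be the cut of $t_i$. ``Trace'' will mean $N$-trace.

\medskip\noindent\textsc{Claim.} If $p$ is an end of $C\in\CC$ and $X\subseteq\U^{n+1}$ is $N$-definable, then $\{a\in R^n:X_a\in p\}$ is a trace.

\medskip\noindent
If an $N$-definable $f$ sends $q$ to $p$, then $X_a\in p$ if and only if $f^{-1}(X_a)\in q$. So the claim depends only on the $\sim_N$-class of $p$. By cell decomposition it holds for $p$ as soon as $\{a\in R^n:F(a)<p\}$ is a trace for every $N$-definable function $F$. There are three cases.

Suppose $C$ is nonvaluational. Two elements of $[C]$ differ by less than every positive element of $R$, so $[C]\cap N$ is a singleton $\{s\}$ by Lemma \ref{free}(3). Then $F(a)<C^-$ means $F(a)<s$, and $F(a)<C^+$ means $F(a)\le s$.

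Suppose the resolution of $C$ reaches a cut with $\ast$. Moving within the $\sim_N$-class of $p$, we may assume that $C$ has $\ast$, and then by Lemma \ref{free}(4) that $C=D_i$. Apply Lemma \ref{bounded} over $M=R\gen{t_j:j\neq i}$, which omits $C$. For the resulting $h$ and all $a\in R^n$, $F(a)<C^-$ means $F(a)<h^{-1}(t_i)$, and $F(a)<C^+$ means $F(a)\le h(t_i)$.

In the remaining case, let $X$ be defined over a finitely generated extension $N_0\subseteq N$ of $R$. Let $C_m$ be the first term of the resolution omitted in $N_0$. Some $N_0$-definable $f$ sends an end of $C_m$ to $p$. Take $s\in[C_m]\cap N$. Both ends of $C_m$ restrict to $\tp(s/N_0)$, so for $a\in R^n$ we have $X_a\in p$ if and only if $f(s)\in X_a$. This proves the claim.

\medskip
By the claim, traces are closed under the quantifiers $Q^\pm_{D_i}$. Let $X$ be the trace of $\varphi(x,y,t_1,\dots,t_k)$, where $\varphi$ is an $\mathcal{L}_0$-formula over $R$ and $x,y$ are tuples. Put
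\[\psi(x,c,d):=\exists y\,\forall z\,\Bigl(\bigwedge_{i\le k}c_i<z_i<d_i\to\varphi(x,y,z)\Bigr).\]
By Lemma \ref{free}(1), for $a$ in $R$,
\begin{equation}\label{box}
X_a\neq\emptyset\iff\psi(a,c,d)\text{ for some }c_i\in D_i,\ d_i\in R\setminus D_i\quad(i\le k).
\end{equation}
Since $\psi$ persists when the box $\prod_i(c_i,d_i)$ shrinks, the right side is equivalent to $Q^-_{D_1}c_1\,Q^+_{D_1}d_1\cdots Q^-_{D_k}c_k\,Q^+_{D_k}d_k\,\psi(a,c,d)$. So projections of traces are traces. Quantifier-free definable sets are traces, because $N$ realizes every member of $\CC$. Hence all definable sets are traces. Finally, (\ref{box}) with $y$ empty shows that every trace is existentially definable in $(R,\CC)$.
\end{proof}

\begin{remark}\label{nonval}
Thus $(R,\CC)$ eliminates quantifiers once the $R_\CC$-traces are named. When $\CC=\{C\}$, cell decomposition shows that these traces are Boolean combinations of $R$-definable sets and sets $\{a:f(a)\in C\}$ with $f$ $R$-definable. So we recover quantifier elimination for one nonvaluational cut (compare \cite{t1}). In Theorem \ref{traces}, constants for an elementary substructure of $(R,\CC)$ again suffice for model completeness, since the parameters of an existential definition can be found there.
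\end{remark}

A resolution cannot be cut short.

\begin{proposition}\label{sharp}
Let $(C_n)$ be a resolution whose terms are definable in $(R,C_0)$. Then $\Th(R,C_0,\dots,C_k)$ is model complete if and only if $C_k$ has $\ast$.
\end{proposition}
\begin{proof}
If $C_k$ has $\ast$, apply Theorem \ref{traces}, using $C_k\rhd C_k$. Suppose it does not. Then no member of $\CC=\{C_0,\dots,C_k\}$ has $\ast$. Let $N=R_\CC$, $t$ and $D_i$ be as above. Some $C_m$ is omitted in $N$: this follows from Lemma \ref{free}(4) if some term has $\ast$, and from the definition of a resolution otherwise. Take $m$ least and put $E=C_m$. Then $m>k$, and $E$ is not equivalent to $C_{m-1}$. So one end of $E$ is $\sim_N$-equivalent to both ends of $C_{m-1}$, and hence to all ends of all $D_i$. Replacing $E$ by $-(R\setminus E)$ if necessary, we assume this end is $E^+$.

We show that $E$ is not existentially definable. If it were, it would be a projection of an $N$-trace, and so it would be defined by the right side of (\ref{box}) for some $\psi$. Choose $N$-definable functions $c_i$ and $d_i$ sending $E^+$ to $D_i^-$ and $D_i^+$. Since $N$ omits $E$, there is an $R$-definable interval $J\supseteq[E]$ on which each $c_i$ decreases and each $d_i$ increases. So the box $P(w)=\prod_i(c_i(w),d_i(w))$ shrinks as $w\in J$ decreases. For $w\in (J\cap R)\setminus E$ it contains a box around $t$ with corners in $R$, and every such box contains $P(w)$ for some such $w$.

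Consider the $N$-definable set $Z=\{w\in J:\psi(w,c(w),d(w))\}$. If $w\in J\cap E$, then $\psi$ holds of $w$ and some box around $t$ with corners in $R$. That box contains $P(w)$, so $w\in Z$. If $w\in(J\cap R)\setminus E$, then $\psi$ fails for $w$ and every such box, so $w\notin Z$. Hence $Z$ has a boundary point in $[E]\cap N$, a contradiction.
\end{proof}

\section{Derived cuts in o-minimal fields}

From now on $T_0$ is the theory of an o-minimal expansion of the real field. By Miller \cite{m}, it is polynomially bounded or defines $\exp$.

\begin{definition}\label{derived}
Let $C$ be a valuational cut of $R$. If $T_0$ defines $\exp$, put
\[\partial C=\{x\in R:\exp x\in G(C)\}.\]
If $T_0$ is polynomially bounded, put $\partial C=\hat C$ when $C\neq\hat C$. When $C=\hat C$, let $\partial C$ be the downward closure of the convex subring $\{r:rG(C)\subseteq G(C)\}$.
\end{definition}

In each case $\partial C$ is a valuational cut definable in $(R,C)$, and $C\rhd\partial C$. Indeed, $C\rhd\hat C$ holds by definition for ball cuts and by Lemma \ref{symm} for symmetric cuts, and in the exponential case $\partial C$ is equivalent to $\hat C$. In the last case of the definition, apply the same argument to the cut $C\cap R^{>0}$ of the multiplicative group. Note that $1\in G(\partial C)$ in the exponential case.

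We have to show that $(\partial^nC)_n$ is a resolution. Write $a\preccurlyeq b$ if $|a|\le n|b|$ for some $n\in\mathbb{N}$, write $a\asymp b$ if $a\preccurlyeq b\preccurlyeq a$, and write $a\prec b$ if $b\not\preccurlyeq a$. For $t\notin M$, the field $M\gen{t}$ carries the derivation $f(t)\mapsto f'(t)$, which vanishes on $M$. Put $y^\dagger=y'/y$. Call $y\in M\gen{t}$ \emph{new} if $y\not\asymp r$ for all $r\in M$; equivalently, $y\neq0$ and $2y\equiv_My$.

\begin{definition}\label{frr}
$T_0$ has \emph{finite Rosenlicht rank} if for every $M$, every $t\notin M$ and every finitely generated differential subfield $K$ of $M\gen{t}$, the elements $y^\dagger$, with $y\in K$ new, lie in finitely many $\asymp$-classes. We denote the set of these classes by $\Psi(K)$.
\end{definition}

For a Hardy field $K$, the size of $\Psi(K)$ is the rank studied in \cite{r1}. The following rules need no assumption on rank.

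\begin{lemma}\label{calc}
Let $y,z\in M\gen{t}$, with $z$ new.
\begin{enumerate}
\item If $y\preccurlyeq1$, then $y'\prec z^\dagger$.
\item If $y\prec z$, then $y'\prec z'$.
\item If $y$ is new, $y,z>0$ and $y'\asymp z'$, then $y\asymp z$ and $y'/z'>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), assume $z>0$ and write $y=f(z)$ with $f$ $M$-definable, so that $y'/z^\dagger=zf'(z)$. If $|zf'(z)|\geq1/m$, then the same holds on the locus of $\tp(z/M)$, which contains all $2^jz$. There $f$ is monotone and bounded by an integer, yet $|f(2^{j+1}z)-f(2^jz)|\geq1/(2m)$ for all $j$. This is absurd.

If $y=uz$ with $u\preccurlyeq1$, then $y'/z'=u+u'/z^\dagger$, and the last term is $\prec1$ by (1). This gives (2). In (3), part (2) gives $y\asymp z$, and the same formula gives the sign.
\end{proof}

Until Proposition \ref{resolution}, assume that $T_0$ has finite Rosenlicht rank. The next lemma is a case of Tressl's signature alternative \cite{t1}. Freni \cite{f} established that alternative, also by means of the derivation on germs, for a class of theories including those of $\mathbb{R}_{\exp}$ and $\mathbb{R}_{\mathrm{an},\exp}$.

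\begin{lemma}\label{alternative}
If $C$ is a symmetric valuational cut of $M$ and $t\in[C]$, then $M\gen{t}$ omits $\hat C$.
\end{lemma}
\begin{proof}
Suppose $w=f(t)\in[\hat C]$, with $f$ $M$-definable, and put $w_1=1/|w^\dagger|$. We show that $w\prec w_1$ and $w_1\in[\hat C]$. Elements of $[\hat C]$ are new, so iterating this makes $\Psi(K)$ infinite for the differential field $K$ generated by $w$.

By Lemma \ref{symm}, $t\pm nw\in[C]$ for all $n$. If $|f'(t)|\geq1/n$, then $|f'|\geq1/n$ on $[C]$, and one of $f(t\pm nw)$ is $\le0$. But $f>0$ on $[C]$. So $w'\prec1$, that is, $w\prec w_1$.

If $w_1\notin[\hat C]$, then $w_1>r$ for some $r\in M^{>G(C)}$, so $|f'|<f/r$ on $[C]$. Take $t_1\in[C]$ with $f(t_1)=2w$. The mean value theorem gives $w<(2w/r)|t_1-t|$. So $|t_1-t|>r/2$, contrary to Lemma \ref{symm}.
\end{proof}

The following lemma adapts Rosenlicht's argument that germs in a Hardy field of finite rank have a level \cite{r2}.

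\begin{lemma}\label{level}
Let $x_0,x_1,\ldots\in M\gen{t}$ be new, with $x_{n+1}'=\pm x_n^\dagger$ and $1\prec x_{n+1}$ for all $n$. Let $K\ni x_0$ be a finitely generated differential subfield, and choose a new $u\in K$ with $u^\dagger$ in the $\preccurlyeq$-least class of $\Psi(K)$. Then $x_n^\dagger\asymp ru^\dagger$ for some $n$ and some $r\in M^{>0}$.
\end{lemma}
\begin{proof}
Suppose not. We show by induction that the class of every $x_n^\dagger$ is in $\Psi(K)$. This is a contradiction, since $x_{n+1}^\dagger=\pm x_n^\dagger/x_{n+1}\prec x_n^\dagger$.

The case $n=0$ is clear. Assume the statement for $n$ and put $x=x_{n+1}$. There is $b\in K$ with $b\asymp x_n^\dagger/u^\dagger\asymp x'/u^\dagger$, and $b$ is new by our supposition. So $u^\dagger\preccurlyeq b^\dagger$, that is, $x'\preccurlyeq b'$. By Lemma \ref{calc}(2), $x/b\preccurlyeq1$. By Lemma \ref{calc}(1),
\[\frac{x'}{b}\Bigl(1-\frac{b^\dagger}{x^\dagger}\Bigr)=\Bigl(\frac xb\Bigr)'\prec u^\dagger\asymp\frac{x'}{b}.\]
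Hence $x^\dagger\asymp b^\dagger$, as required.
\end{proof}

\begin{proposition}\label{nested}
Suppose $T_0$ defines $\exp$. A valuational cut $C$ of $R$ has $\ast$ if and only if every $\partial^nC$ is a ball cut.
\end{proposition}
\begin{proof}
Put $C_n=\partial^nC$. If $C_n$ has $\ast$, then it is a ball cut, and the equivalent cut $C_{n+1}$ has $\ast$. Conversely, suppose all $C_n$ are ball cuts. Then there are $a_n\in R$ and signs such that the functions
\[\ell_0(x)=\pm(x-a_0),\qquad\ell_{n+1}(x)=\pm(\log\ell_n(x)-a_{n+1})\]
satisfy $\ell_n([C])=[\hat C_n]$. Suppose an $M$-definable $g$, with $M\supseteq R$, sends $C^-$ to $C^+$. Let $t\models C^-|M$; then $g$ is decreasing at $t$.

Put $x_n=\ell_n(t)$ and $y_n=\ell_n(g(t))$. These are positive and realize ends of $\hat C_n$ over $M$. Doubling fixes both ends, so they are new. They are infinite for $n\geq1$. Apply Lemma \ref{level} to both sequences, with $K$ generated by $x_0,y_0$ and with the same $u$. We get $x_{n+1}'\asymp(ry_{m+1})'$ for some $m,n$ and $r\in M^{>0}$. By Lemma \ref{calc}(3), $x_{n+1}\asymp ry_{m+1}$. Dividing, $x_i'\asymp y_j'$, where $i=n+2$ and $j=m+2$. By Lemma \ref{calc}(3) again,
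\[x_i\asymp y_j\quad\text{and}\quad y_j'/x_i'>0.\]
The first relation gives $\hat C_i=\hat C_j$, so the $R$-definable map $\ell_j\circ\ell_i^{-1}$ is increasing on $[\hat C_i]$ by Fact \ref{incr}. The second says that $\ell_j\circ g\circ\ell_i^{-1}$ is increasing at $x_i$. So $g$ is increasing at $t$, a contradiction.
\end{proof}

A convex subring is \emph{$T_0$-convex} if it is closed under all continuous $\emptyset$-definable functions $R\to R$.

\begin{fact}[{\cite[(3.10) and (4.2)]{dl}}]\label{tconvex}
The theory of models of $T_0$ with a proper $T_0$-convex subring eliminates quantifiers. If $T_0$ is polynomially bounded, every convex subring is $T_0$-convex.
\end{fact}

This theory is universal once an element outside the subring is named. So by Theorem \ref{qe} the downward closure of a proper $T_0$-convex subring has $\ast$.

\begin{proposition}\label{resolution}
If $T_0$ has finite Rosenlicht rank and $C$ is a valuational cut of $R$, then $(\partial^nC)_n$ is a resolution of $C$.
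\end{proposition}
\begin{proof}
Put $C_n=\partial^nC$. In the polynomially bounded case $C_2$ has $\ast$ by Fact \ref{tconvex}. In the exponential case, suppose that no $C_n$ has $\ast$ and that $R\gen{u_1,\dots,u_k}$ realizes them all. By Proposition \ref{nested}, the set $S$ of those $n$ for which $C_n$ is symmetric is infinite.

Let $M=R\gen{u_1,\dots,u_i}$, with $i$ greatest such that $S_M=\{n\in S:M\text{ omits }C_n\}$ is infinite. Then $N=M\gen{u_{i+1}}$ realizes $C_n$ for all but finitely many $n\in S_M$. Choose consecutive members $n<m$ of $S_M$ such that $N$ realizes $C_n$ and $C_m$. For $n<j<m$, the cut $C_j$ is a ball cut or is realized in $M$, so each of its ends is $\sim_M$-equivalent to an end of $C_{j+1}$. Hence $\hat C_n^+$ is $\sim_M$-equivalent to an end of $C_m$. Since $M$ omits $C_m$ and $N$ realizes it, $N$ realizes $\hat C_n^+|M$.

Take $t\in[C_n]\cap N$, so that $N=M\gen{t}$. The description of $[C_n]$ in Lemma \ref{symm} shows that $C_n$, as a cut of $M$, is symmetric with invariance group $\{g\in M:|g|<R^{>G(C_n)}\}$. The cut of $M$ determined by this group is $\hat C_n^+|M$. This contradicts Lemma \ref{alternative}.
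\end{proof}

\begin{theorem}\label{main}
Let $T_0$ have finite Rosenlicht rank and let $R\models T_0$.
\begin{enumerate}
\item Let $\CC$ be any set of cuts of $R$ such that $\partial C\in\CC$ for each valuational $C\in\CC$. Then $\Th(R,\CC)$ is model complete, and its definable sets are exactly the $R_\CC$-traces.
\item For a valuational cut $C$, $\Th(R,C,\partial C,\dots,\partial^kC)$ is model complete if and only if $\partial^kC$ has $\ast$. If no $\partial^kC$ has $\ast$, then no expansion of $(R,C)$ by finitely many definable relations has a model complete theory.
\item For any cut $C$, $\Th(R,C)$ eliminates quantifiers if and only if it is model complete, if and only if $C$ is nonvaluational or has $\ast$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{resolution}, part (1) follows from Theorem \ref{traces}, and the first statement of (2) from Proposition \ref{sharp}. By (1), finitely many relations definable in $(R,C)$, and their complements, are existentially definable in $(R,C,\dots,\partial^kC)$ for some $k$. If naming them gave a model complete theory, then $\Th(R,C,\dots,\partial^kC)$ would be model complete. This proves (2). Part (3) follows from (2) with $k=0$, Theorem \ref{qe} and Remark \ref{nonval}.
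\end{proof}

All the possibilities in (2) occur.

\begin{example}\label{deep}
Suppose $T_0$ defines $\exp$. Let $E_0$ be a cut of $M_0$ with $0\in E_0$ and $E_0+1=E_0$. We construct $(M,E)\succeq(M_0,E_0)$ and a symmetric cut $C$ of $M$ with $\partial C=E$, $0\in C$ and $C+1=C$.

Take an elementary chain $(M_j,E_j)_{j\in\mathbb{N}}$ and $b_j\in M_{j+1}$ with $E_{j+1}<b_j<M_j\setminus E_j$, and let $(M,E)$ be its union. The $b_j$ are coinitial in $M\setminus E$. Put $\epsilon_j=\exp b_j$, so that $\epsilon_{j+1}\prec\epsilon_j$, and put
\[I_j=\epsilon_0+\dots+\epsilon_{j-1}+[\epsilon_j,2\epsilon_j].\]
These intervals are nested. Since $[b_j,b_j+1]$ misses $M_j$, so does $I_j$. Hence they determine a cut $C$ of $M$, and $G(C)=\{g:|g|<\epsilon_j\text{ for all }j\}$. Thus $\partial C=E$ and $1\in G(C)$. A point outside $I_j$ is at distance at least $\epsilon_{j+1}$ from $I_{j+1}$, so $C$ is symmetric.

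Start with the cut of a proper $T_0$-convex subring and repeat this construction $k$ times. Being symmetric and having $\ast$ are elementary properties, so we get $C$ such that $C,\dots,\partial^{k-1}C$ are symmetric and $\partial^kC$ has $\ast$. By compactness there is also a cut $C$, with $0\in C$ and $C+1=C$, such that every $\partial^nC$ is symmetric. For this $C$, the set
\[V=\{x:|x|<\exp\exp c\text{ for some }c\in C\}\]
is a convex subring, and its downward closure $D$ satisfies $\partial^2D=C$. So there is a model $R$ of $\Th(\mathbb{R}_{\exp})$ with a convex valuation ring $V$ such that $(R,V)$ cannot be made model complete by naming constants and finitely many definable relations.
\end{example}

\section{Appendix -- theories of finite Rosenlicht rank}

Let $\Sr$ be a polynomially bounded o-minimal expansion of the real field, with all reals named, and let $\Lambda\subseteq\mathbb{R}$ be its field of exponents. We write $\dcl_\Sr$ for definable closure in the language of $\Sr$, and $\mathcal{P}(\Sr)$ for the Pfaffian closure. The corresponding question for germs at $+\infty$ in $\mathcal{P}(\Sr)$ was studied by Lion, Miller, Speissegger \cite{lms}. We need germs at all cuts of all models, and rely on three facts.

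\begin{fact}[{the Wilkie inequality, \cite[\S5]{d}}]\label{wilkie}
If $z$ is a finite tuple in a model of $\Th(\Sr)$, then the $\asymp$-classes of nonzero elements of $\dcl_\Sr(z)$ form a finite-dimensional $\Lambda$-vector space.
\end{fact}

\begin{fact}[{\cite[Theorem B]{ds}}]\label{terms}
If $\Sr$ defines $\exp|_{[0,1]}$, then $(\Sr,\exp)$ is o-minimal. Its theory is universal and eliminates quantifiers in the language of the $\Sr$-definable functions, $\exp$ and $\log$; so its definable functions are given piecewise by terms.
\end{fact}

\begin{fact}[{\cite[Main Theorem and Corollary 1]{lsp}}]\label{pfaff}
If $\Sr$ has analytic cell decomposition, then every set definable in $\mathcal{P}(\Sr)$ is a finite union of coordinate projections of sets $A\cap W$ of the following kind. The set $A$ is $\Sr$-definable, and $W$ is a $C^1$-manifold, definable in $\mathcal{P}(\Sr)$, such that $T_zW=\Delta(z)$ for all $z\in W$, for some $\Sr$-definable $C^1$-distribution $\Delta$.
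\end{fact}

\begin{proposition}
The theories of the following structures have finite Rosenlicht rank:
\begin{enumerate}
\item $\Sr$;
\item $(\Sr,\exp)$, if $\Sr$ defines $\exp|_{[0,1]}$;
\item $\mathcal{P}(\Sr)$, if $\Sr$ has analytic cell decomposition;
\item any reduct of one of these that expands the real field.
\end{enumerate}
\end{proposition}
\begin{proof}
In cases (1)--(3) we first show that for each $y\in M\gen{t}$ there is a finite tuple $z$ with $y,y',y'',\ldots\in\dcl_\Sr(z)$. Write $y=f(a,t)$, with $f$ $\emptyset$-definable and $a$ a tuple from $M$. In case (1) take $z=(a,t)$.

In case (2) we may assume $f$ is a term. Let $z$ list the values of its subterms. If $F$ is $\Sr$-definable and $w$ is a tuple from $M\gen{t}$, then $F(w)'$ is a linear combination of the $w_i'$ over $\dcl_\Sr(w)$, by the chain rule on a $C^1$-cell which contains $w$ and on which $F$ is $C^1$. With the rules for $\exp$ and $\log$, induction on subterms gives $z_i'\in\dcl_\Sr(z)$ for all $i$. It follows that $\dcl_\Sr(z)$ is closed under the derivation.

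In case (3) apply Fact \ref{pfaff} to the graph of $f$, and take a tuple $z$ from $M\gen{t}$ which lies in one of the sets $A\cap W$ and projects to $(a,t,y)$. Let $Z\subseteq A$ be an $\Sr$-definable analytic cell of least dimension containing $z$. The vector $z'$ lies in $T_zZ\cap\Delta(z)$, and its $(a,t)$-components are $(0,1)$. The existence of such a vector is an $\Sr$-definable condition on $z$. So after shrinking $Z$ there is an $\Sr$-definable analytic vector field $\xi$ on $Z$ which lies in $\Delta$ and has $(a,t)$-components $(0,1)$. Over the reals, a trajectory of $\xi$ through a point of $W$ stays in $W$ for a short time, by uniqueness for ordinary differential equations, and so projects into the graph of $f$. Hence $\partial^jf/\partial t^j=\xi^j\eta$ on $Z\cap W$ for each $j$, where $\eta$ is the coordinate function corresponding to $y$. These identities are first-order, so $y^{(j)}=(\xi^j\eta)(z)\in\dcl_\Sr(z)$.

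Thus any finitely generated differential subfield $K$ of $M\gen{t}$ lies in some $\dcl_\Sr(z)$. Let $y_1,\dots,y_n\in K$ be new, with the $y_i^\dagger$ in distinct $\asymp$-classes. If $y=\prod_i|y_i|^{\lambda_i}$ with $\lambda_i\in\Lambda$ not all zero, then $y^\dagger=\sum_i\lambda_iy_i^\dagger\asymp y_j^\dagger$ for some $j$. So $y\not\asymp1$ by Lemma \ref{calc}(1). The classes of the $y_i$ are therefore linearly independent over $\Lambda$, and Fact \ref{wilkie} bounds $n$.

For (4), let $M$ be a model of the theory of the reduct, and $t\notin M$. Embed $M$ elementarily in the reduct of a model $M_1$ of the larger theory, and arrange that $\tp(t/M_1)$ is finitely satisfiable in $M$. Then $M\gen{t}$ is a differential subfield of $M_1\gen{t}$, the latter formed in the larger language. If $f$ is $M$-definable and $f(t)\asymp r\in M_1$, then $f(c)\asymp r$ for some $c\in M$. So elements that are new over $M$ stay new over $M_1$, and the finiteness of $\Psi(K)$ is inherited.
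\end{proof}

\end{document}
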